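# A short proof of the bandwidth theorem for dense random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Lee and Sudakov extended the bandwidth theorem to subgraphs of $G(n,p)$ with $p$ constant. We prove their theorem directly from Szemerédi's regularity lemma. We do not use the blow-up lemma, the dense bandwidth theorem, the Pósa–Seymour theorem or the Hajnal–Szemerédi theorem. All but a few vertices are embedded greedily, and each remaining vertex is inserted by one swap. The same argument proves the dense bandwidth theorem.

## 1. Introduction

A graph has *bandwidth* at most $w$ if its vertices can be labelled $1,\dots,n$ so that the labels of adjacent vertices differ by at most $w$. Call a vertex *triangle-free* if its neighbourhood is independent. We give a new proof of the main theorem of [7].

**Theorem 1 (Huang, Lee and Sudakov).** *For all positive integers $r,\Delta$ and reals $0<p\le 1$, $\gamma>0$ there is $\beta>0$ such that the following holds asymptotically almost surely (a.a.s.). Every spanning subgraph of $G(n,p)$ with minimum degree at least $(1-1/r+\gamma)pn$ contains every $n$-vertex graph $H$ such that*

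1. *$H$ is $r$-colourable;*
2. *$H$ has maximum degree at most $\Delta$;*
3. *$H$ has a labelling of bandwidth at most $\beta n$;*
4. *in this labelling, every interval $[a,a+\beta^2n]\subseteq[1,n]$ contains a triangle-free vertex.*

### Previous work

The dense bandwidth theorem is the case $p=1$ without condition 4. It is due to Böttcher, Schacht and Taraz [4]. Their proof uses the regularity lemma, the blow-up lemma [10] and the Pósa–Seymour theorem [11]. It finds a spanning "backbone" in the reduced graph, makes certain pairs super-regular, and adjusts partitions of the two graphs until the part sizes agree exactly.

The proof of Theorem 1 in [7] builds on this. It applies the dense theorem to the reduced graph, adapts the proofs of the two partitioning lemmas of [4], and finishes with a partial embedding lemma and the blow-up lemma with image restrictions.

Allen, Böttcher, Ehrenmüller and Taraz [1] extended Theorem 1 to $p\ge C(\log n/n)^{1/\Delta}$, requiring only $Cp^{-2}$ triangle-free vertices; see also [2]. These proofs follow the same plan and use a sparse blow-up lemma.

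Lang and Sanhueza-Matamala [13] and Wang and Wei [16] embed spanning blow-ups of powers of cycles in dense graphs without the blow-up lemma. Their clusters have at most logarithmic size, so these results do not reach linear bandwidth. It is noted in [13] that no absorption proof of the bandwidth theorem was known.

### What is new

The contribution is the proof. It is an absorption argument that needs no backbone, no super-regular pairs and no exact matching of part sizes. Its only external inputs are the regularity lemma, the separating hyperplane theorem, and the Chebyshev and Chernoff–Hoeffding inequalities. It gives the following deterministic statement.

**Theorem 2.** *For all integers $r,\Delta\ge2$ and reals $0<p\le1$, $\gamma>0$ there are $\beta>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and $b\ge0$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(1-1/r+\gamma)pn$ such that*

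> **(U)** *for every $W\subseteq V(G)$, at most $b$ vertices have more than $p|W|+\beta n$ neighbours in $W$.*

*Then $G$ contains every $r$-colourable $n$-vertex graph $H$ with maximum degree at most $\Delta$, bandwidth at most $\beta n$, and at least $b/\beta$ triangle-free vertices.*

Theorem 1 follows by a union bound (Section 4). For $p=1$, condition (U) always holds with $b=0$, so Theorem 2 also contains the dense bandwidth theorem. We do not treat the sparse range of [1].

### The idea

Cut $H$ into short intervals and send each interval to an independent random clique of the reduced graph. This loads the clusters almost evenly. Set aside a small independent set $X$ and embed $H-X$ vertex by vertex, in bandwidth order, making random choices. The neighbours of any vertex are embedded within a short time, so the small slack left by $X$ keeps the process from getting stuck.

Now take $x\in X$ and an unused host vertex $v$. The random choices ensure that there are many vertices $y$ such that $x$ can take the place of $y$ while $y$ moves to $v$. One such swap for each $x$ completes the embedding.

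Several ingredients have precedents.

- Swapping goes back to Sauer and Spencer [15]. Our use of it follows the reservoir sets of Böttcher, Montgomery, Parczyk and Person [3]; see also Kathapurkar and Montgomery [9].
- Greedy embedding with candidate sets comes from [5], and its randomised form from [10].
- Csaba [6] assigns pieces of a graph to clusters at random.
- The induction in Lemma 3 is a known connecting argument; compare [16, Claim 4.3]. The duality argument in Lemma 4 is standard for fractional tilings [8, 14].
- Covering atypical host vertices by triangle-free vertices is the idea of [7].

### The regularity lemma

A pair $(A,B)$ of disjoint vertex sets is *$\varepsilon$-regular* if, for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|>\varepsilon|A|$ and $|B'|>\varepsilon|B|$, the edge densities of $(A',B')$ and $(A,B)$ differ by less than $\varepsilon$.

**Regularity lemma** (degree form [12, Theorem 1.10]). *For every $\varepsilon>0$ there is $M$ such that, for every $\rho\in[0,1]$, every graph $G$ on $n\ge M$ vertices has a vertex partition $V_0,V_1,\dots,V_k$ and a spanning subgraph $G'$ with these properties:*

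- *$k\le M$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_k|$;*
- *$\deg_{G'}(v)>\deg_G(v)-(\rho+\varepsilon)n$ for every vertex $v$;*
- *in $G'$, the clusters $V_1,\dots,V_k$ are independent sets, and each pair of clusters either spans no edge or is $\varepsilon$-regular with density at least $\rho$.*

## 2. Two lemmas on cliques

In this section $r\ge2$, $d>0$, and $R$ is a graph on $[k]$ with $\delta(R)\ge(1-1/r+d)k$. Each vertex has at most $(1/r-d)k$ non-neighbours, itself included. Hence any $r$ or fewer vertices have a common neighbour.

A *clique* means an ordered $r$-tuple $Q=(Q_1,\dots,Q_r)$ of pairwise adjacent vertices of $R$. Put $L=3^r$.

**Lemma 3.** *Let $\chi:V(H)\to[r]$ be a proper colouring of a graph $H$. Let $W_1,\dots,W_T\subseteq V(H)$ be at pairwise distance more than $2L$, and let $Q^1,\dots,Q^T$ be cliques. Then there is a homomorphism $f:H\to R$ with $f(x)=Q^s_{\chi(x)}$ whenever $x$ is within distance $2$ of $W_s$.*

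*Proof.* A *move* turns a clique into a clique by changing at most one coordinate. We show by induction on $j$ that two cliques $Q,Q'$ which agree outside a set of $j$ coordinates are joined by $3^{j-1}$ moves. This is clear for $j=1$.

For $j\ge2$, let $a,c$ be two of these $j$ coordinates. The $r-j$ shared entries together with $Q_a$ and $Q'_a$ have a common neighbour $w$. Greedily build cliques $P,P'$ that keep the shared entries and satisfy
$$P_a=Q_a,\qquad P'_a=Q'_a,\qquad P_c=P'_c=w.$$
Each of the pairs $(Q,P)$, $(P,P')$, $(P',Q')$ differs in at most $j-1$ coordinates. This completes the induction.

Fix a clique $Q^*$. Since $3^{r-1}+2\le L$, for each $s$ there are cliques $P^{s,0},\dots,P^{s,L}$, each one move from the next, of which the first three equal $Q^s$ and the last equals $Q^*$. Give a vertex $x$ the clique $P^{s,j}$ if $\operatorname{dist}(x,W_s)=j\le L$; this happens for at most one $s$. Give all other vertices the clique $Q^*$. Let $f(x)$ be entry number $\chi(x)$ of the clique of $x$.

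Adjacent vertices receive cliques $P,P'$ that differ in at most one coordinate. For such cliques, $P_aP'_c$ is an edge whenever $a\ne c$. So $f$ is a homomorphism. ∎

**Lemma 4.** *There is a random clique $Q$ such that*

*(a) every entry $Q_a$ is uniformly distributed on $[k]$;*

*(b) for all $a\in[r]$, $i\in[k]$ and $J\subseteq[k]$ with $|J|\ge(1-1/r+d)k$,*
$$\mathbb P\big(Q_a=i\text{ and }Q_c\in J\text{ for all }c\ne a\big)\ge d^r/k.$$

*Proof.* First give every clique weight $dk^{-r}$. At least $(dk)^{r-1}$ cliques satisfy the event in (b): choosing the other entries in turn, each must avoid at most $r$ sets of size at most $(1/r-d)k$. So these weights already ensure (b).

The total weight of the cliques with $Q_a=i$ is at most $d/k$ and does not depend on $a$. Write it as $1/k-w_i$, so that $(1-d)/k\le w_i\le1/k$. Let $\pi$ be the probability distribution proportional to $w$. It suffices to find a random clique whose entries all have law $\pi$. Indeed, adding $\sum_iw_i$ times its law to the initial weights gives a probability distribution satisfying (a).

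Since we may permute entries at random, it suffices to show that $\pi$ is a convex combination of uniform distributions on vertex sets of cliques. If it is not, a separating hyperplane gives $g:[k]\to\mathbb R$ with
$$\frac1r\sum_{j=1}^r g(Q_j)>\sum_i\pi_i\,g(i)\qquad\text{for every clique }Q.$$

Choose $Q_1$ to minimise $g$, and successively choose $Q_j$ to minimise $g$ among the common neighbours of $Q_1,\dots,Q_{j-1}$. The non-neighbours of any vertex have $\pi$-measure at most $(1/r-d)/(1-d)\le1/r$. Therefore
$$\pi\{i:g(i)<g(Q_j)\}\le (j-1)/r.$$
Let $\tilde g$ be the nondecreasing step function on $(0,1]$ that has, for each $i$, a step of height $g(i)$ and length $\pi_i$. Then $\tilde g\ge g(Q_j)$ on $\big(\frac{j-1}r,\frac jr\big]$. Integrating gives $\sum_i\pi_ig(i)\ge\frac1r\sum_jg(Q_j)$, a contradiction. ∎

## 3. Proof of Theorem 2

Choose positive constants
$$d\gg\eta\gg\mu\gg\varepsilon\gg\beta$$
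in this order, each sufficiently small in terms of $r,\Delta,p,\gamma$ and the earlier ones. In particular, $\beta$ is small in terms of the bound $M=M(\varepsilon)$ from the regularity lemma. Let $n$ be large. Since $H$ has at least $b/\beta$ vertices, $b\le\beta n$.

### Step 1. The reduced graph

Apply the regularity lemma with $\rho=2d$ and replace $G$ by $G'$. This preserves (U). Write $N(v)$ for neighbourhoods in this graph and $m$ for the cluster size. Then
$$m\le n/k\le(1+2\varepsilon)m,\qquad\text{so}\quad m\ge n/(2M).$$
Let $R$ be the graph on $[k]$ in which $ij$ is an edge when $G$ has an edge between $V_i$ and $V_j$.

Call a vertex $u$ *typical for* a set $S$ if $|N(u)\cap S|\ge d|S|-\varepsilon m$. We use regularity only through the following fact.

> **(T)** If $ij$ is an edge of $R$ and $S\subseteq V_j$, then all but at most $\varepsilon m$ vertices of $V_i$ are typical for $S$.

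This is trivial if $|S|\le\varepsilon m$. Otherwise it holds because the set of atypical vertices has density less than $d<2d-\varepsilon$ to $S$.

For every vertex $v$, including those in $V_0$, put
$$J(v)=\{i\in[k]:|N(v)\cap V_i|\ge dm\}.$$
The vertex $v$ lost at most $3dn$ neighbours in passing to $G'$, and it has at most $2dn$ neighbours outside $\bigcup_{i\in J(v)}V_i$. So it has at least $(1-1/r+\gamma/2)pn$ neighbours inside this union. In particular $J(v)\ne\emptyset$.

Call $v$ *bad* if it has more than $pm+\beta n$ neighbours in some cluster, and *good* otherwise. By (U), the set $B$ of bad vertices satisfies $|B|\le Mb\le M\beta n\le\varepsilon m$. If $v$ is good, then $|J(v)|pm+M\beta n\ge(1-1/r+\gamma/2)pn$, and hence
$$|J(v)|\ge(1-1/r+d)k.\tag{1}$$
Every cluster $V_i$ contains a good vertex $v$, and for this vertex $J(v)\subseteq N_R(i)$. So $\delta(R)\ge(1-1/r+d)k$, and Section 2 applies to $R$.

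### Step 2. Three small sets in $H$

A ball of radius $2L$ in $H$ has at most $D=\Delta^{2L+1}$ vertices. By averaging, some interval of $\lceil\eta n\rceil$ labels contains at least $\eta b/(2\beta)\ge D|B|$ triangle-free vertices. Relabel $H$ in increasing order of the distance of the old label from the midpoint of this interval. The interval becomes an initial segment, and the labels of adjacent vertices now differ by at most $2\beta n+1\le3\beta n$. Identify $V(H)$ with $[n]$ using the new labels.

Inside this initial segment, greedily choose disjoint sets

- $Z=\{z_v:v\in B\}$, consisting of $|B|$ triangle-free vertices,
- $X$, of size $\lceil\mu n\rceil$,
- $Y$, of size $\lceil\eta^2n\rceil$,

so that any two chosen vertices are at distance more than $2L$ in $H$. This is possible, starting with $Z$, because each choice excludes at most $D$ vertices and $D(|X|+|Y|+|Z|)\le\eta n$.

The set $Z$ will cover $B$. The set $X$ will be embedded last, by swaps with $Y$.

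Call the vertices of $E=\{1,\dots,\lfloor2\eta n\rfloor\}$ *early*. Every vertex within distance $2$ of $X\cup Y\cup Z$ is early.

### Step 3. Assigning vertices to clusters

**Claim 5.** *There is a homomorphism $f:H-Z\to R$ with the following properties.*

**(F1)** *For every $i\in[k]$,*
$$|f^{-1}(i)\setminus X|\le(1-\mu/2)m,\qquad|f^{-1}(i)\cap X|\le2\mu m,\qquad|f^{-1}(i)\cap E|\le3\eta m.$$

**(F2)** *For every $i\in[k]$ and every good $v$, at least $\eta^3m$ vertices $y\in Y$ satisfy $f(y)=i$ and $f(N_H(y))\subseteq J(v)$.*

**(F3)** *For every bad $v$, $f(N_H(z_v))\subseteq J(v)$.*

*Proof.* Split $[n]$ into $T=\lceil\beta^{-1/2}\rceil$ intervals, each of size at most $2n/T$. From each interval discard its last $\lceil6L\beta n\rceil$ vertices and all vertices within distance $2L$ of $Z$. Call the remaining sets $W_1,\dots,W_T$. The number of discarded vertices is at most
$$T\lceil6L\beta n\rceil+DM\beta n\le\varepsilon m/2.$$
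The sets $W_s$ and the singletons $\{z_v\}$ are at pairwise distance more than $2L$.

Give the sets $W_s$ independent random cliques $Q^s$ distributed as in Lemma 4. For each bad $v$, fix $i_v\in J(v)$ and give $\{z_v\}$ a clique inside $N_R(i_v)$. Such a clique exists because any $r$ vertices have a common neighbour. Apply Lemma 3 with a fixed proper $r$-colouring of $H$. Then delete $Z$ and redefine $f$ to be $i_v$ on each $N_H(z_v)$.

The result is still a homomorphism. Indeed, $N_H(z_v)$ is independent, so its neighbours in $H-Z$ are at distance exactly $2$ from $z_v$ and are mapped into $N_R(i_v)$. Property (F3) holds by construction.

Now consider the following counts, for each $i\in[k]$.

- For $S\in\{[n]\setminus X,\ X,\ E\}$, count the $x\in S\cap\bigcup_sW_s$ with $f(x)=i$. By Lemma 4(a), the mean is at most $|S|/k$.
- For $J\subseteq[k]$ with $|J|\ge(1-1/r+d)k$, count the $y\in Y\cap\bigcup_sW_s$ with $f(y)=i$ and $f(N_H(y))\subseteq J$. By Lemma 4(b), the mean is at least $\frac12|Y|d^r/k\ge2\eta^3m$.

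Each count is a sum of $T$ independent terms in $[0,2n/T]$, since the contribution of $W_s$ depends only on $Q^s$. Its variance is therefore at most $4n^2/T$. By Chebyshev's inequality, it differs from its mean by more than $\varepsilon m/2$ with probability at most $64M^2/(\varepsilon^2T)$.

There are at most $M(3+2^M)$ counts, and $T\ge\beta^{-1/2}$. So in some outcome all counts are within $\varepsilon m/2$ of their means. In this outcome (F2) follows from (1). Adding back the discarded vertices gives
$$|f^{-1}(i)\cap S|\le|S|/k+\varepsilon m\le(|S|/n+3\varepsilon)m$$
for each of the three sets $S$, which implies (F1). ∎

Fix such an $f$.

### Step 4. Embedding $H-X$ greedily

Start with $\varphi(z_v)=v$ for all $v\in B$. At any moment, for an unembedded vertex $x$ (possibly in $X$), let $A(x)$ be the set of unused vertices of $V_{f(x)}$ that are adjacent to the images of all embedded neighbours of $x$. Run the following process.

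> In round $t=1,\dots,n$, do nothing if $t\in X\cup Z$. Otherwise choose $\varphi(t)$ uniformly at random among the vertices of $A(t)$ that are typical for $A(x)$ for every unembedded neighbour $x$ of $t$.

By (F1) and $|B|\le\varepsilon m$, we have:

> **(S)** Every cluster always has at least $\mu m/3$ unused vertices. During the early rounds, every cluster has at most $4\eta m$ used vertices.

For $x\notin Z$, put $A_0(x)=V_{f(x)}\cap N(v)$ if $x$ is adjacent to some $z_v$, and $A_0(x)=V_{f(x)}$ otherwise. There is at most one such $z_v$, and always $A(x)\subseteq A_0(x)$. The whole analysis rests on one estimate.

**Claim 6.** *Let $x\notin Z$ and $S\subseteq A_0(x)$. Consider a moment, no later than the end of round $\lfloor x+3\beta n\rfloor$, at which $x$ is unembedded and $S$ has $h\ge\mu m/3$ unused vertices. Suppose that in every round so far that embedded a neighbour of $x$, the chosen image was typical for the set $A(x)\cap S$ at the start of that round. Then*
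$$|A(x)\cap S|\ge d^\Delta h/2.$$

*Proof.* Until the first round that embeds a neighbour of $x$, the set $A(x)\cap S$ consists of all unused vertices of $S$, so it has size at least $h$. From that round on, at most $6\beta n+1\le\varepsilon m$ rounds have passed. At most $\Delta$ of them embed a neighbour of $x$, and each of these changes the size from $a$ to at least $da-\varepsilon m$. Every other round removes at most one vertex. Hence
$$|A(x)\cap S|\ge d^\Delta h-(\Delta+1)\varepsilon m\ge d^\Delta h/2.\qquad∎$$

When $S=A_0(x)$, the process itself guarantees the typicality hypothesis.

*The process never gets stuck.* At the start of round $t\notin X\cup Z$, the set $A_0(t)$ has at least $\mu m/3$ unused vertices. If $t$ has no neighbour in $Z$, this is (S). Otherwise $t$ is early and $|A_0(t)|\ge dm$ by (F3), so at least $(d-4\eta)m$ vertices of $A_0(t)$ are unused. Claim 6 now gives $|A(t)|\ge d^\Delta\mu m/6>\Delta\varepsilon m$. By (T), a permitted choice exists.

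Thus the process always yields an embedding $\varphi$ of $H-X$ whose image contains $B$.

*Each $x\in X$ has many possible positions.* Let $U_x$ be the set of all vertices of $V_{f(x)}$, used or not, that are adjacent to every vertex of $\varphi(N_H(x))$. At the end of the early round $\lfloor x+3\beta n\rfloor$, all neighbours of $x$ are embedded, so $A(x)\subseteq U_x$. By (S) and Claim 6,
$$|U_x|\ge d^\Delta(1-4\eta)m/2\ge5\eta m.\tag{2}$$

### Step 5. There are many swaps

Let $\mathcal U$ be the family of all sets of size at least $5\eta m$ of the form
$$V_i\cap N(u_1)\cap\dots\cap N(u_j),\qquad i\in[k],\quad 0\le j\le\Delta.$$
This family does not depend on $\varphi$, and $|\mathcal U|\le M(n+1)^\Delta$. By (2), it contains every $U_x$.

**Claim 7.** *With probability $1-o(1)$, for every $U\in\mathcal U$ and every good $v$, more than $2\mu m$ vertices $y\in Y$ satisfy*
$$\varphi(y)\in U\quad\text{and}\quad\varphi(N_H(y))\subseteq N(v).\tag{3}$$

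*Proof.* Fix $v$ and $U$, say $U\subseteq V_i$. Let $Y'$ be the set of at least $\eta^3m$ vertices given by (F2) for $i$ and $v$. For $y\in Y'$, let $K_y$ be the ball of radius $2$ about $y$ in $H$. These balls are disjoint, and each consists of at most $\Delta^2+1$ early vertices. They contain no vertex of $X\cup Z$ and no neighbour of $Z$.

Give each $x\in K_y$ a target set
$$S_x=\begin{cases}U&\text{if }x=y,\\ V_{f(x)}\cap N(v)&\text{if }x\in N_H(y),\\ V_{f(x)}&\text{otherwise.}\end{cases}$$
Every target has at least $5\eta m$ vertices; in the second case this is because $f(x)\in J(v)$. By (S), every target has at least $\eta m$ unused vertices throughout the early rounds.

Call round $t\in K_y$ *lucky* if $\varphi(t)\in S_t$ and $\varphi(t)$ is typical for $A(x)\cap S_x$ for every unembedded neighbour $x\in K_y$ of $t$. Here the sets $A(x)$ are taken at the start of the round. If all rounds in $K_y$ are lucky, then $y$ satisfies (3).

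Condition on any history before round $t\in K_y$ in which all earlier rounds in $K_y$ were lucky. Then the typicality hypothesis of Claim 6 holds for $t$ and $S_t$. Indeed, if $t$ is $y$ or a neighbour of $y$, then all neighbours of $t$ lie in $K_y$; otherwise $S_t=A_0(t)$. Therefore
$$|A(t)\cap S_t|\ge d^\Delta\eta m/2.$$
By (T), all but at most $2\Delta\varepsilon m$ of these vertices are permitted choices that make the round lucky. There are at most $m$ permitted choices in total. So the round is lucky with conditional probability at least $d^\Delta\eta/2-2\Delta\varepsilon\ge\eta^2$.

For $t\in\bigcup_{y\in Y'}K_y$, put $\xi_t=0$ if $t$ is the first unlucky round of its ball, and $\xi_t=1$ otherwise. Given any history before round $t$, we have $\xi_t=1$ with probability at least $\eta^2$. Hence the $\xi_t$ can be coupled with independent Bernoulli variables $\xi'_t\le\xi_t$ of mean $\eta^2$.

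The balls are disjoint, so the number of $y\in Y'$ with $\xi_t=1$ for all $t\in K_y$ stochastically dominates a binomial variable with parameters $|Y'|$ and $\eta^{2(\Delta^2+1)}$. Every such $y$ satisfies (3). The binomial variable has mean at least $\eta^{2\Delta^2+5}m\ge4\mu m$. By Chernoff's inequality, it is at most $2\mu m$ with probability at most $e^{-\mu m/2}$. A union bound over the at most $n|\mathcal U|$ pairs $(U,v)$ finishes the proof. ∎

### Step 6. Swapping

Fix an embedding $\varphi$ satisfying the conclusion of Claim 7. Exactly $|X|$ vertices of $G$ are unused, and all of them are good. Name them $v_x$ for $x\in X$.

For each $x\in X$ in turn, choose a vertex $y_x\in Y$, not chosen before, with
$$\varphi(y_x)\in U_x\quad\text{and}\quad\varphi(N_H(y_x))\subseteq N(v_x).$$
Claim 7 gives more than $2\mu m$ candidates, and their images all lie in $V_{f(x)}$. An earlier $x'$ can have taken one of them only if $f(x')=f(x)$. By (F1) there are fewer than $2\mu m$ such $x'$, so a candidate remains.

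Define
$$\psi(x)=\varphi(y_x),\qquad\psi(y_x)=v_x\qquad(x\in X),$$
and let $\psi=\varphi$ elsewhere. Then $\psi:V(H)\to V(G)$ is a bijection. The set $X\cup Y$ is independent, so all neighbours of $x$ and of $y_x$ keep their images. The two conditions on $y_x$ therefore say that $\psi$ preserves every edge at $x$ and at $y_x$. All other edges are preserved by $\varphi$. So $\psi$ embeds $H$ in $G$, and Theorem 2 is proved. ∎

## 4. Proof of Theorem 1

The case $r=1$ is trivial, and we may assume $\Delta\ge2$. Let $\beta_0$ be the constant given by Theorem 2, and put $b=\lceil2/\beta_0^2\rceil$.

Suppose $G(n,p)$ violates (U) with these values, where $n$ is large. Then there are vertex sets $W$ and $S$ with $|S|=b$ and
$$e(S,W\setminus S)\ge b\,(p|W|+\beta_0n-b)\ge pb\,|W\setminus S|+b\beta_0n/2.$$
For fixed $S$ and $W$, the left side is binomial with at most $bn$ trials and mean $pb|W\setminus S|$. By Hoeffding's inequality, this event has probability at most $e^{-b\beta_0^2n/2}\le e^{-n}$. There are at most $2^nn^b$ choices of $W$ and $S$. So a.a.s. $G(n,p)$ satisfies (U), and then so do all its spanning subgraphs.

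Choose $0<\beta\le\min\{\beta_0,1/2\}$ with $1/(2\beta^2)\ge b/\beta_0$. For large $n$, the interval $[1,n]$ contains at least $1/(2\beta^2)$ disjoint intervals $[a,a+\beta^2n]$. Hence every $H$ satisfying conditions 1–4 has bandwidth at most $\beta_0n$ and at least $b/\beta_0$ triangle-free vertices. Theorem 2 now applies to every such $H$ and every spanning subgraph with the stated minimum degree. ∎

**Remark.** Theorem 2 also covers dense pseudorandom graphs. In a $pn$-regular graph whose nontrivial eigenvalues have absolute value at most $\lambda$, every vertex set $W$ satisfies
$$\sum_v\big(|N(v)\cap W|-p|W|\big)^2\le\lambda^2n.$$
So (U) holds with $b=\lambda^2/(\beta^2n)$, and $\lambda^2/(\beta^3n)$ triangle-free vertices suffice. This includes [7, Theorem 7.1], which assumes $\lambda=o(n)$ and requires order $\lambda$ such vertices. The order $\lambda^2/n$ was previously obtained in [1].
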